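\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{nota}{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
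\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}

\title[Extremal zeros of mixed characteristic polynomials]{Extremal zeros of
mixed characteristic polynomials and differential operators of
Laguerre-P\'olya type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider positive semidefinite $d\times d$ matrices that sum to the identity
and have traces at most $\ve$. The solution of the Kadison-Singer problem
rests on the bound $(1+\sqrt{\ve})^2$ for the zeros of their mixed
characteristic polynomial. Marcus, Spielman and Srivastava conjectured that
the largest zero is maximized by multiples of the identity. We prove this
whenever $d/\ve$ is an integer, for matrices and more generally for all
hyperbolic polynomials. The maximum is then the largest zero of a rescaled
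Laguerre polynomial, and for $d\ge 2$ the maximizer is unique. For every
nonintegral ratio $d/\ve>2$ we show that the conjecture fails in all large
dimensions. The proof also gives an improved bound for every $\ve$ and the
exact range of positivity for products of the Laguerre-P\'olya operators
$(1-D_v)e^{\te D_v}$.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $D$ denote differentiation and let $\vf$ be a function in the
Laguerre-P\'olya class. The operator $\vf(D)$ preserves the reality of the
zeros of a polynomial, and one would like to know how far it moves them.
Borcea \cite{Bo} proved that such operators preserve the spectral
(majorization) order on zero sets and that the zeros of
$(1-\la D)e^{\la D}P$ spread out as $\la$ moves away from $0$. He also
characterized the Appell polynomials $\vf(D)[t^d]$ by a global minimum
property. The picture in one variable has since been filled in by the
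classification of the operators that preserve real zeros \cite{BB1} or the
spectral order \cite{BB2}, and by inequalities for the largest zero of a
finite free convolution \cite{MSS2,LR}. This paper deals with the
corresponding extremal problem in several variables, where the factors
$1-\la D$ of $\vf(D)$ are allowed to act in different directions.

Let $h$ be a homogeneous polynomial of degree $d\ge 1$ on a
finite-dimensional real vector space $E$, and let $\be\in E$ satisfy
$h(\be)=1$. One says that $h$ is {\em hyperbolic} with respect to $\be$ if
for each $v\in E$ all zeros of $t\mapsto h(t\be-v)$ are real. These zeros are
the {\em eigenvalues} of $v$, and their sum $\tr v$ depends linearly on $v$.
The vectors with nonnegative eigenvalues form the closed {\em hyperbolicity
cone} $\La$. The model example is the determinant on Hermitian $d\times d$
matrices, where $\be=I$ and $\La$ is the positive semidefinite cone. The
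vectors all of whose eigenvalues vanish form a subspace along which $h$ is
constant \cite{G,R}. We may factor out this subspace, and so we assume
throughout that it is zero.

Write $D_v$ for the derivative in the direction $v$. The {\em mixed
characteristic polynomial} of $\bv=(v_1,\ldots,v_m)\in\La^m$ is
$$\mu[\bv](t)=\big[(1-D_{v_1})\cdots(1-D_{v_m})h\big](t\be).$$
It is monic of degree $d$ and has only real zeros \cite{MSS,Br1}. We denote
the largest of them by $\lmax[\bv]$. Given $\ve>0$, we call $\bv$ an
{\em $\ve$-decomposition} if
$$v_1+\cdots+v_m=\be\quad\text{and}\quad\tr v_i\le\ve,\quad 1\le i\le m.$$
The following estimate is the analytic core of the solution of the
Kadison-Singer problem by Marcus, Spielman and Srivastava
\cite[Theorem 5.1]{MSS}. It was extended from the determinant to arbitrary
$h$ by Br\"and\'en \cite{Br1}.

\begin{theorem}\label{mss}
Every $\ve$-decomposition $\bv$ satisfies $\lmax[\bv]\le(1+\sqrt{\ve})^2$.
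\end{theorem}

At the end of their paper Marcus, Spielman and Srivastava proposed an exact
solution to the underlying extremal problem. We state it in the form given
in \cite[Conjecture 6.1]{Br1}, which allows any hyperbolic polynomial.

\begin{conjecture}\label{conj}
Among all $\ve$-decompositions, $\lmax[\bv]$ is maximized by the one that
consists of $j=\lfloor d/\ve\rfloor$ copies of $(\ve/d)\be$ and the vector
$(1-j\ve/d)\be$.
\end{conjecture}

For $\ve=1$ and $m=d$ this is a companion to the van der Waerden conjecture
on permanents \cite{Eg,F} and its generalization by Gurvits \cite{Gu},
according to which the same decomposition minimizes the product of the zeros
of $\mu[\bv]$. Br\"and\'en \cite[\S 6]{Br1} showed that some maximizer has
the predicted traces, and he reduced Conjecture~\ref{conj} to the existence
of a maximizer whose nonzero entries lie in the interior of $\La$. He also
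lowered the bound in Theorem~\ref{mss} by a term of order $1/m$ for fixed
$\ve$. Further improvements are known when the $v_i$ have bounded rank
\cite{BCMS,Br2}.

For $k\in\bN$ consider the Laguerre polynomial
$$\ell_{k,d}(t)=(1-D)^k[t^d]
=\sum_{r\ge 0}(-1)^r r!\binom{k}{r}\binom{d}{r}t^{d-r}
=(-1)^d d!\,L_d^{(k-d)}(t)$$
and let $\rho_{k,d}$ be its largest zero. It is classical that this zero is
simple and that
\begin{equation}\label{rho}
\max(k,d)\le\rho_{k,d}<\big(\sqrt{k}+\sqrt{d}\big)^2.
\end{equation}
If $d/\ve=k$ then the decomposition in Conjecture~\ref{conj} has mixed
characteristic polynomial $k^{-d}\ell_{k,d}(kt)$. Our first main result
proves the conjecture in this case.

\begin{theorem}\label{main1}
Let $h$ be hyperbolic of degree $d$, let $\bv$ be an $\ve$-decomposition of
any length, and set $k=\lceil d/\ve\rceil$.
\begin{enumerate}
\item[(i)] If $d/\ve$ is an integer then $\lmax[\bv]\le\rho_{k,d}/k$. For
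$d\ge 2$ equality holds if and only if $k$ of the vectors $v_i$ are equal to
$\be/k$ and the others vanish.
\item[(ii)] For every $\ve$ one has
$$\lmax[\bv]\le\big(1+\ga_{k,d}\sqrt{\ve}\big)^2,\quad\text{where }
\ga_{k,d}=\frac{\sqrt{\rho_{k,d}}-\sqrt{k}}{\sqrt{d}}\in[0,1).$$
\end{enumerate}
\end{theorem}

For instance, if $\ve=1$ then by \cite[\S 6.32]{Sz} the exact maximum is
$$\rho_{d,d}/d=4-\big(2^{4/3}|a_1|+o(1)\big)d^{-2/3},$$
where $a_1=-2.338\ldots$ is the largest zero of the Airy function, whereas
the bound of \cite{Br1} is $4-O(1/d)$. The second main result shows that the
integrality assumption cannot be dropped.

\begin{theorem}\label{main2}
Let $\ka\ge 1$. Conjecture~\ref{conj} holds with $\ve=d/\ka$ for all $d$ and
all $h$ if and only if $\ka\le 2$ or $\ka$ is an integer. For any other $\ka$
it fails for diagonal matrices in all sufficiently large dimensions.
\end{theorem}

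Like the proofs of the van der Waerden conjecture in \cite{Eg,F}, the proof
of Theorem~\ref{main1} compares two entries of an extremal tuple by means of
first order conditions. The difficulty is that these entries may lie on the
boundary of $\La$. We deal with it by removing both constraints on $\bv$ and
letting the point of evaluation move with $\bv$ instead. In the resulting
problem each entry can be rescaled freely. This yields two additional
equations for each pair of entries, and a trace inequality
(Lemma~\ref{matrix}) then forces the entries to coincide. A symmetry between
$k$ and $d$ allows us to apply the same argument to the eigenvalues of the
common entry.

The unconstrained problem is a positivity question for products of the
operators $(1-D_v)e^{\te D_v}$, which we answer in Corollary~\ref{pos}. Other
consequences are a global maximum property of Appell polynomials
(Corollary~\ref{appell}), a sharper form of the main theorem of \cite{MSS}
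(Corollary~\ref{random}) and the optimal bound for the zeros of rook
polynomials of doubly stochastic matrices (Corollary~\ref{rook}).
Theorem~\ref{main2} is proved in \S\ref{s2}. In \S\ref{s3} we explain why
Theorem~\ref{main1} does not extend to the full spectral order and we state
two open problems.

\section{Theorem~\ref{main1} and applications}\label{s1}

\subsection{Proof of Theorem~\ref{main1}}

We use two standard facts about hyperbolic polynomials. The first is due to
G\aa rding \cite{G}. The second is the theorem of Helton and Vinnikov
\cite{HV}, in the form given in \cite{LPR}, applied to the ternary form
$H(xp+sq+tr)$.

\begin{theorem}\label{back}
Let $H$ be any hyperbolic polynomial, with closed hyperbolicity cone $K$.
\begin{enumerate}
\item[(i)] The cone $K$ is convex, its interior $K^{\circ}$ consists of the
vectors with positive eigenvalues, and $H$ is hyperbolic with respect to each
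point of $K^{\circ}$, with the same cone.
\item[(ii)] If $p\in K^{\circ}$ and $q,r\in K$ then there are real symmetric
positive semidefinite matrices $A,B$ such that
$H(p+sq+tr)=H(p)\det(I+sA+tB)$ for all $s,t\in\bR$.
\end{enumerate}
\end{theorem}

\begin{nota}\label{not1}
The trace of a matrix is denoted by $\Tr$. By a {\em tuple} we mean a finite,
possibly empty, sequence $\bv=(v_1,\ldots,v_m)$ in $\La$. The order of its
entries will play no role. Define a polynomial on $\bR^m\times E$ by
$$P_{\bv}(x,X)=\big[(x_1-D_{v_1})\cdots(x_m-D_{v_m})h\big](X).$$
We identify $w\in E$ with $(0,w)\in\bR^m\times E$, and for every $m$ we write
$\one=(1,\ldots,1)\in\bR^m$, $\bc=(\one,\be)$ and $C=[0,\infty)^m\times\La$.
Let
$$\Om(\bv)=\{p\in\bR^m\times E\mid P_{\bv}(p+t\bc)>0\text{ for all }t\ge 0\}.$$
Since $h$ is homogeneous, for all $x,y,s>0$ one has
\begin{equation}\label{scale}
P_{s\bv}(x\one,y\be)=x^{m-d}s^d\,\mu[\bv](xy/s).
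\end{equation}
\end{nota}

\begin{lemma}\label{basic}
Let $\bv$ be a tuple of length $m$.
\begin{enumerate}
\item[(a)] For each $p$ the polynomial $t\mapsto P_{\bv}(p+t\bc)$ is monic of
degree $m+d$ with only real zeros. Hence $\Om(\bv)$ is open, its closure
consists of the points $p$ for which these zeros are nonpositive, and
$P_{\bv}$ vanishes on its boundary.
\item[(b)] One has $\Om(\bv)+C\subseteq\Om(\bv)$, and $\Om(\bv)$ contains no
line.
\item[(c)] If $p\in\Om(\bv)$ and $q,r\in C$ then there are real symmetric
positive semidefinite matrices $A,B$ such that
$P_{\bv}(p+sq+tr)=P_{\bv}(p)\det(I+sA+tB)$.
\item[(d)] Let $u\in\La$. If $p\in\Om(\bv)$ and $x>D_u\log P_{\bv}(p)$ then
$(x,p)\in\Om(u,\bv)$. If $(x,p)\in\overline{\Om(u,\bv)}$ then
$p\in\overline{\Om(\bv)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show by induction on $m$ that $P_{\bv}(p)\neq 0$ for every complex
point $p$ whose imaginary part is interior to $C$. For $m=0$ this follows
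from Theorem~\ref{back}~(i). If it holds for $\bv$ and $u\in\La$ then all
zeros of $z\mapsto P_{\bv}(p+zu)$ lie in the open lower half-plane. Thus
$\operatorname{Im}(D_uP_{\bv}/P_{\bv})(p)\le 0$, and
\begin{equation}\label{rec}
P_{(u,\bv)}(x,p)=xP_{\bv}(p)-D_uP_{\bv}(p)
\end{equation}
is nonzero when $\operatorname{Im}x>0$. This completes the induction. Since
the top degree part of $P_{\bv}$ is $x_1\cdots x_mh(X)$, we obtain (a).

It follows that the homogenization $\prod_i(x_i-s^2D_{v_i})h(X)$ of
$P_{\bv}$, a polynomial in $(x,X,s)$, is hyperbolic with respect to
$(\bc,0)$. Its closed cone $K$ meets the hyperplane $s=0$ in $C$, and
$\Om(\bv)=\{p\mid(p,1)\in K^{\circ}\}$. Now Theorem~\ref{back} gives (c) and
the inclusion in (b). If $\Om(\bv)$ contained a line with direction $q$ then
$\pm(q,0)\in K$, so that $q\in C\cap(-C)=\{0\}$.

To prove (d), apply (c) with $q=u$ and $r=\bc$. For $t\ge 0$ we get
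$$D_u\log P_{\bv}(p+t\bc)=\Tr\big((I+tB)^{-1}A\big)\le\Tr A
=D_u\log P_{\bv}(p),$$
and the first assertion follows from~\eqref{rec}. If
$(x,p)\in\overline{\Om(u,\bv)}$ then by (a) and (b) the polynomials
$t\mapsto y^{-1}P_{(u,\bv)}((x+y,p)+t\bc)$, $y>0$, have only nonpositive
zeros. They tend to $P_{\bv}(p+t\bc)$ as $y\to\infty$, which proves the
second assertion.
\end{proof}

We can now set up the unconstrained problem.

\begin{definition}\label{defcrit}
For a tuple $\bv=(v_1,\ldots,v_m)$ and $\te,\eta\in\bR$ let
$$p_{\bv}(\te,\eta)=\Big(\te+\tr v_1,\ldots,\te+\tr v_m,\
\eta\be+\sum_{i=1}^mv_i\Big),\qquad
\Phi_{\bv}(\te,\eta)=P_{\bv}\big(p_{\bv}(\te,\eta)\big).$$
The tuple $\bv$ is called {\em subcritical}, {\em critical} or
{\em supercritical} at $(\te,\eta)$ according as the largest zero of
$t\mapsto\Phi_{\bv}(\te+t,\eta+t)$ is negative, zero or positive.
\end{definition}

Note that $p_{\bv}(\te+t,\eta+t)=p_{\bv}(\te,\eta)+t\bc$. Hence the three
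cases mean that $p_{\bv}(\te,\eta)$ lies in $\Om(\bv)$, on its boundary, or
outside its closure. By Lemma~\ref{basic}~(a) the largest zero in
Definition~\ref{defcrit} is a continuous function of $(\bv,\te,\eta)$. If
$\bv$ is not supercritical then $\Phi_{\bv}(\te,\eta)\ge 0$, with equality
precisely when $\bv$ is critical.

Theorem~\ref{main1} will be deduced from the following proposition.

\begin{proposition}\label{range}
Let $k\in\bN$ and $\te,\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\sqrt{k\te}+\sqrt{d\eta}>\sqrt{\rho_{k,d}}$ then all tuples of
length at most $k$ are subcritical at $(\te,\eta)$.
\item[(ii)] If $\sqrt{k\te}+\sqrt{d\eta}=\sqrt{\rho_{k,d}}$ and $\bv$ is a
tuple of length $k$ with $\Phi_{\bv}(\te,\eta)=0$ then
$\bv=(\la\be,\ldots,\la\be)$ for some $\la>0$.
\end{enumerate}
\end{proposition}

The main step in its proof is a rigidity property of critical tuples.

\begin{proposition}\label{rigid}
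Let $\te,\eta\in(0,1)$ and suppose that no tuple of length at most $k$ is
supercritical at $(\te,\eta)$. Then every critical tuple of length at most
$k$ has length exactly $k$, and all its entries are equal.
\end{proposition}

This rests in turn on a statement about two matrices.

\begin{lemma}\label{matrix}
Let $a,b>0$ and $0<\te<1$. Let $A,B$ be real symmetric positive semidefinite
matrices such that $\Tr AB=ab$ and
\begin{gather}
\Tr A^2+a^2+\frac{2}{b}\Tr A^2B=\te=\Tr B^2+b^2+\frac{2}{a}\Tr AB^2,
\label{eqs}\\
\Tr A^2\le a^2+\te(b-a),\qquad\Tr B^2\le b^2+\te(a-b).\label{ineqs}
\end{gather}
Then $A=B$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\le b$. Set $\si=a+b$, $U=A/b$ and $V=B/a$,
so that $\Tr UV=1$. Let
$$\de=1-\Tr U^2,\quad\ze=\Tr(V-U)^2,\quad\al=1-\Tr U^2V,\quad
\beta=1-\Tr UV^2.$$
Then $\ze\ge 0$ and $\Tr V^2=1+\de+\ze$. Conditions~\eqref{eqs}
and~\eqref{ineqs} take the form
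\begin{gather}
\si^2-\te=b^2\de+2ab\al=2ab\beta-a^2(\de+\ze),\label{eqs2}\\
a^2(\de+\ze)\le(b-a)(\si-\te)\le b^2\de.\label{ineqs2}
\end{gather}
In particular,
\begin{equation}\label{zeta}
a^2\ze\le\si(b-a)\de.
\end{equation}
If $a=b$ then $\ze=0$ and hence $A=B$. We assume that $a<b$ and derive a
contradiction.

By~\eqref{zeta} one has $\de\ge 0$, so the eigenvalues of $U$ lie in $[0,1]$
and $U-U^2$ is positive semidefinite. Therefore $\al\ge 0$ and
$\Tr U^2V^2\le\Tr UV^2=1-\beta$. From~\eqref{eqs2} we get
$\si^2\ge\te>\te^2$. Thus $\si>\te$, and~\eqref{ineqs2} shows that $\de>0$.
Moreover $\si^2-\te\le\si^2-\te^2\le 2\si(\si-\te)$, and so~\eqref{eqs2}
and~\eqref{ineqs2} yield
\begin{equation}\label{upper}
b^2\de+2ab\al\le\frac{2\si b^2\de}{b-a}.
\end{equation}

We now bound $\al$ from below. Consider the matrix $M=U(I-V)$ and the number
$$y=\Tr M(V-U)=\de+\beta-\al.$$
By~\eqref{eqs2} one has $2aby=\si^2\de+a^2\ze$, so that $y>0$. Furthermore,
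$$\Tr MM^{T}=\Tr U^2-2\Tr U^2V+\Tr U^2V^2\le 2\al-\beta-\de=\al-y.$$
The Cauchy-Schwarz inequality gives $y^2\le\ze(\al-y)$. Hence $\ze>0$ and
$\al\ge y+y^2/\ze$. Put $z=a^2\ze/(\si^2\de)$. By~\eqref{zeta} we have
$0<z\le(b-a)/\si<1$, and since $(1+z)^2/z$ decreases on $(0,1)$ it follows
that
$$\frac{y^2}{\ze}=\frac{\si^2\de}{4b^2}\cdot\frac{(1+z)^2}{z}
\ge\frac{\si^2\de}{4b^2}\cdot\frac{4b^2}{\si(b-a)}=\frac{\si\de}{b-a}.$$
Using also $2aby\ge\si^2\de$ and $b^2+\si^2=a^2+2\si b$ we arrive at
$$b^2\de+2ab\al\ge\Big(b^2+\si^2+\frac{2ab\si}{b-a}\Big)\de
=a^2\de+\frac{2\si b^2\de}{b-a},$$
which contradicts~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
We omit $(\te,\eta)$ from the notation. The empty tuple is subcritical since
$\eta>0$. Given a critical tuple of length at most $k$, choose a critical
subtuple $\bv$ of minimal length $j\ge 1$. All proper subtuples of $\bv$ are
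then subcritical. It is enough to prove that the entries of $\bv$ are equal
and that $j=k$.

\smallskip

{\em Step 1: the entries of $\bv$ are equal.} Let $j\ge 2$ and write
$\bv=(u,w,\bv'')$ and $p_{\bv}=(x_1,x_2,q)$, where $u,w$ are any two entries.
By Lemma~\ref{basic}~(b) the point $q=p_{\bv''}+u+w$ lies in $\Om(\bv'')$.
Hence there are real symmetric positive semidefinite matrices $A,B$ with
\begin{equation}\label{detrep}
P_{\bv''}(q+su+tw)=P_{\bv''}(q)\det(I+sA+tB).
\end{equation}
Set $a=\te+\tr u-\Tr A$ and $b=\te+\tr w-\Tr B$. By~\eqref{rec},
$$aP_{\bv''}(q)=P_{(u,\bv'')}(x_1,q)=P_{(u,\bv'')}\big(p_{(u,\bv'')}+w\big).$$
This is positive because $(u,\bv'')$ is subcritical. Thus $a>0$, and
similarly $b>0$.

Let $z=su+tw$ with $s,t$ small, and put $Z=sA+tB$ and $R=(I+Z)^{-1}$.
Differentiating~\eqref{detrep} we find that
$\Phi_{(u+z,w,\bv'')}$ equals $P_{\bv''}(q)\det(I+Z)$ times
$$\big(\te+\tr(u+z)-\Tr R(A+Z)\big)\big(\te+\tr w-\Tr RB\big)
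-\Tr R(A+Z)RB.$$
Since $\bv$ is critical this expression vanishes at $z=0$, that is,
$\Tr AB=ab$. Its linear part in $(s,t)$ is
$$L(s,t)=b(\tr z-\Tr Z+\Tr ZA)+(a-1)\Tr ZB+2\Tr ZAB.$$
If $s\ge -1$ and $t\ge 0$ then $u+z\in\La$, and so
$\Phi_{(u+z,w,\bv'')}\ge 0$ by assumption. Therefore $L(1,0)=0$ and
$L(0,1)\ge 0$. Now
$$L(1,0)=b(\Tr A^2+a^2-\te)+2\Tr A^2B,$$
which gives the first equation in~\eqref{eqs}. The second is obtained by
interchanging $u$ and $w$. With its help we get
$$0\le L(0,1)=b(b-\te)-\Tr B^2+\big(ab^2+a\Tr B^2+2\Tr AB^2\big)
=b(b-\te)-\Tr B^2+a\te.$$
This is the second inequality in~\eqref{ineqs}, and the first follows again
by symmetry. By Lemma~\ref{matrix} we conclude that $A=B$.

According to~\eqref{detrep}, $P_{\bv''}$ is then a positive constant on the
set $q+\bR(u-w)$. This set therefore does not meet the boundary of
$\Om(\bv'')$, so it is contained in $\Om(\bv'')$. By Lemma~\ref{basic}~(b)
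we must have $u=w$.

\smallskip

{\em Step 2: $j=k$.} Write $\bv=(u,\bv')$ and $p_{\bv}=(x_1,p')$. Then
$p'=p_{\bv'}+u\in\Om(\bv')$. The function
$$s\mapsto\Phi_{((1+s)u,\bv')}
=\big[\big(\te+(1+s)(\tr u-D_u)\big)P_{\bv'}\big](p'+su)$$
is nonnegative for $s\ge -1$ and vanishes at $s=0$. Its value and its
derivative at $s=0$ give
$$D_uP_{\bv}(p_{\bv})=-\big[(\tr u-D_u)P_{\bv'}\big](p')
=\te P_{\bv'}(p')>0.$$
Since $P_{\bv}(p_{\bv})=0$ and $\te<1$, for small $s>0$ one has
$$\Phi_{(su,\bv)}=\big[(\te+s\tr u-sD_u)P_{\bv}\big](p_{\bv}+su)
=s(\te-1)D_uP_{\bv}(p_{\bv})+O(s^2)<0.$$
Thus there is a supercritical tuple of length $j+1$, which forces $j=k$.
\end{proof}

We shall prove Proposition~\ref{range} by decreasing $(\te,\eta)$ until a
critical tuple appears. The starting point is provided by the barrier
argument of \cite[\S 5]{MSS}, which in the present notation reads as follows.

\begin{lemma}\label{barrier}
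Every tuple $\bv$ is subcritical at $(1,1)$, and
$D_w\log P_{\bv}(p_{\bv}(1,1))\le\tr w$ for all $w\in\La$.
\end{lemma}

\begin{proof}
For the empty tuple this holds because $D_w\log h(\be)=\tr w$. Assume that it
holds for $\bv$ and let $u,w\in\La$. Put $p=p_{\bv}(1,1)+u$ and $x=1+\tr u$,
so that $p_{(u,\bv)}(1,1)=(x,p)$. The segment from $p-u$ to $p$ lies in
$\Om(\bv)$. Hence
$$P_{\bv}(p+su+tw)=P_{\bv}(p)\det(I+sA+tB),$$
where $A,B$ are positive semidefinite and $I-A$ is positive definite. The
induction hypothesis says that $\Tr(I-A)^{-1}A\le\tr u$ and
$\Tr(I-A)^{-1}B\le\tr w$. In particular $a:=x-\Tr A\ge 1$, so $(u,\bv)$ is
subcritical by Lemma~\ref{basic}~(d). Finally,
$$P_{(u,\bv)}(x,p+tw)=P_{\bv}(p)\det(I+tB)\big(x-\Tr(I+tB)^{-1}A\big),$$
and the logarithmic derivative of this function at $t=0$ is
\[
\Tr B+a^{-1}\Tr AB\le\Tr(I+A)B\le\Tr(I-A)^{-1}B\le\tr w.\qedhere
\]
\end{proof}

\begin{lemma}\label{open}
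The set of points $(\te,\eta)\in(0,\infty)^2$ at which all tuples of length
at most $k$ are subcritical is open.
\end{lemma}

\begin{proof}
Since $\tr$ is positive on $\La\setminus\{0\}$, the set
$\{v\in\La\mid\tr v\le d\}$ is compact. It is therefore enough to show that
if all tuples of length at most $k$ with entries in this set are subcritical
at $(\te,\eta)$ then so are all the others. We use induction on the length.
Suppose that $\bv$ is subcritical and that $u\in\La$ has $\tr u>d$. By
Lemma~\ref{basic}~(c) the polynomial $s\mapsto P_{\bv}(p_{\bv}+su)$ has only
negative zeros. Its degree is at most $d$, so that
$D_u\log P_{\bv}(p_{\bv}+u)\le d<\te+\tr u$. By Lemma~\ref{basic}~(d) the
tuple $(u,\bv)$ is subcritical.
\end{proof}

The polynomial $h^{*}(x)=x^k$ on $\bR$ is hyperbolic with respect to $1$. Its
cone is $[0,\infty)$ and the trace of $\la\in\bR$ is $k\la$. We write
$\Phi^{*}$ for the function of Definition~\ref{defcrit} associated with
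$h^{*}$. The next lemma interchanges the roles of $(k,\te)$ and $(d,\eta)$.

\begin{lemma}\label{transp}
Let $\bv$ consist of $k$ copies of a vector $v\in\La$ with eigenvalues
$\la_1,\ldots,\la_d$. Then
$\Phi_{\bv}(\te,\eta)=\Phi^{*}_{(\la_1,\ldots,\la_d)}(\eta,\te)$ for all
$\te,\eta$. If $\te>0$ and $\la_1=\cdots=\la_d=\la>0$ then the common value
is
\begin{equation}\label{unif}
(\te+d\la)^{k-d}\la^d\,\ell_{k,d}\!\left(\frac{(\te+d\la)(\eta+k\la)}{\la}
\right).
\end{equation}
\end{lemma}

\begin{proof}
Set $x=\te+\sum_j\la_j$ and $y_j=\eta+k\la_j$. Then
$h(\eta\be+kv+sv)=\prod_j(y_j+s\la_j)$, and so
\begin{align*}
\Phi_{\bv}(\te,\eta)&=(x-\partial_s)^k\prod_{j=1}^d(y_j+s\la_j)\Big|_{s=0}
=\sum_{J}(-1)^{|J|}\frac{k!\,x^{k-|J|}}{(k-|J|)!}
\prod_{j\in J}\la_j\prod_{j\notin J}y_j\\
&=\prod_{j=1}^d(y_j-\la_j\partial_x)\,x^k
=\Phi^{*}_{(\la_1,\ldots,\la_d)}(\eta,\te),
\end{align*}
where $J$ runs over the subsets of $\{1,\ldots,d\}$ with at most $k$
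elements. If all $\la_j$ are equal then the sum reduces to~\eqref{unif}.
\end{proof}

For $\te,\eta>0$ the inequality between the arithmetic and geometric means
gives
\begin{equation}\label{amgm}
\min_{\la>0}\frac{(\te+d\la)(\eta+k\la)}{\la}
=\big(\sqrt{k\te}+\sqrt{d\eta}\big)^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{range}]
Given $(\te,\eta)$ we consider two families at once. The first consists of
the tuples of length at most $k$ for $h$, tested at $(\te,\eta)$. The second
consists of the tuples of length at most $d$ for $h^{*}$, tested at
$(\eta,\te)$. Suppose that $\te,\eta\in(0,1)$ and that neither family
contains a supercritical tuple. Then the following holds.
\begin{enumerate}
\item[($*$)] A critical tuple in the second family consists of $d$ copies of
a number $\la>0$ for which~\eqref{unif} vanishes. A critical tuple in the
first family consists of $k$ copies of $\la\be$ for such a number $\la$.
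\end{enumerate}
Indeed, the first claim follows from Proposition~\ref{rigid} for $h^{*}$ and
Lemma~\ref{transp}. The value $\la=0$ is excluded since
$\Phi^{*}_{(0,\ldots,0)}(\eta,\te)=\eta^d\te^k\neq 0$. By
Proposition~\ref{rigid} for $h$, a critical tuple in the first family
consists of $k$ copies of some $v$. By Lemma~\ref{transp} the eigenvalues of
$v$ form a critical tuple in the second family. They are therefore all equal
to some $\la$ as above, which means that $v=\la\be$.

Let $G$ be the set of points in $(0,\infty)^2$ at which all tuples in both
families are subcritical. By Lemmas~\ref{barrier} and~\ref{open} this set is
open and contains $(1,1)$. Let $(\te_0,\eta_0)\in(0,1)^2$ satisfy the
inequality in (i) and assume that $(\te_0,\eta_0)\notin G$. Moving along the
segment from $(1,1)$ to $(\te_0,\eta_0)$ we reach a first point $(\te,\eta)$
outside $G$. It lies in $(0,1)^2$ and still satisfies the inequality in (i).
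By continuity no tuple in either family is supercritical at this point, and
hence some tuple is critical. By ($*$) there is a $\la>0$ such that
$(\te+d\la)(\eta+k\la)/\la$ is a zero of $\ell_{k,d}$. By~\eqref{amgm} this
zero exceeds $\rho_{k,d}$, which is absurd. Thus $(\te_0,\eta_0)\in G$, and
(i) is proved.

A point $(\te,\eta)$ as in (ii) now lies in the closure of $G$, so neither
family contains a supercritical tuple there. If $\Phi_{\bv}(\te,\eta)=0$ then
$\bv$ is critical, and (ii) follows from ($*$).
\end{proof}

It remains to reduce the length of an $\ve$-decomposition to
$\lceil d/\ve\rceil$. This is done by a transfer argument of Br\"and\'en
\cite[Proposition 6.4]{Br1}, which we include for completeness.

\begin{lemma}\label{transfer}
Let $\bv$ be an $\ve$-decomposition with two entries whose traces lie in
$(0,\ve)$. One can label these entries $u,w$ and choose $s\in(0,1]$ so that
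replacing them by $(1-s)u$ and $w+su$ gives an $\ve$-decomposition
$\tilde{\bv}$ which has fewer traces in $(0,\ve)$ and satisfies
$\lmax[\tilde{\bv}]\ge\lmax[\bv]$.
\end{lemma}

\begin{proof}
Write $\bv=(u,w,\bv'')$, $g=P_{\bv''}(\one,\cdot)$ and $t_0=\lmax[\bv]$. The
zeros of $\mu[\bv]$ sum to $d$, so $t_0>0$. By~\eqref{scale} we have
$(\one,t_0\be)\in\overline{\Om(\bv)}$, and by Lemma~\ref{basic}~(d) the same
holds with $\bv''$ in place of $\bv$.

For positive semidefinite matrices let $Q(A,B)=\Tr A\Tr B-\Tr AB$. If
$\|\cdot\|$ is the Frobenius norm then $\|A\|\le\Tr A$, so that $Q(A,A)\ge 0$
and
$$Q(A,B)\ge\Tr A\Tr B-\|A\|\,\|B\|\ge\sqrt{Q(A,A)Q(B,B)}.$$
By Lemma~\ref{basic}~(c) and continuity it follows that
$D_uD_wg\ge\min(D_u^2g,D_w^2g)\ge 0$ at $t_0\be$. We label the two entries
so that the minimum is $D_u^2g$ and take $s=\min(1,(\ve-\tr w)/\tr u)$. Then
$\tilde{\bv}$ is an $\ve$-decomposition in which either $(1-s)u=0$ or
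$\tr(w+su)=\ve$. Finally,
$$\mu[\tilde{\bv}](t_0)=\mu[\bv](t_0)-sD_uD_wg(t_0\be)
+s(1-s)D_u^2g(t_0\be)\le 0,$$
and so $\lmax[\tilde{\bv}]\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Lemma~\ref{transfer} until at most one trace lies in $(0,\ve)$, and
then delete all zero entries. This produces an $\ve$-decomposition
$\hat{\bv}$ of length $k$ with $\lmax[\bv]\le\lmax[\hat{\bv}]$.

Let $(\te,\eta)$ be as in Proposition~\ref{range}~(i) and set
$s=\sqrt{\te\eta/\ve}$. The tuple $s\hat{\bv}$ is subcritical at
$(\te,\eta)$, so by Lemma~\ref{basic}~(b) the point
$((\te+s\ve)\one,(\eta+s)\be)$ lies in $\Om(s\hat{\bv})$. In view
of~\eqref{scale} this means that
$$\lmax[\hat{\bv}]<\frac{(\te+s\ve)(\eta+s)}{s}
=\big(\sqrt{\te}+\sqrt{\eta\ve}\big)^2.$$
By~\eqref{rho} one has $0\le\ga_{k,d}<1$, and by definition
$\sqrt{k}+\ga_{k,d}\sqrt{d}=\sqrt{\rho_{k,d}}$. We may therefore let
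$(\te,\eta)$ tend to $(1,\ga_{k,d}^2)$, which proves (ii). If $\ve=d/k$ then
the bound in (ii) equals $\rho_{k,d}/k$, and this value is attained by $k$
copies of $\be/k$.

Assume now that $\ve=d/k$, $d\ge 2$ and $\lmax[\bv]=\rho_{k,d}/k$. Then the
same equality holds for $\hat{\bv}$ and for all intermediate decompositions.
All entries of $\hat{\bv}$ have trace $\ve$. Take
$\te=\eta=\rho_{k,d}/(\sqrt{k}+\sqrt{d})^2$ and $s$ as above. Then
$(\te+s\ve)(\eta+s)/s=\rho_{k,d}/k$, and~\eqref{scale} shows that
$\Phi_{s\hat{\bv}}(\te,\eta)=0$. By Proposition~\ref{range}~(ii) all entries
of $\hat{\bv}$ are equal to $\be/k$.

It remains to check that Lemma~\ref{transfer} was never applied. Otherwise
its last application replaced two nonzero vectors $u,w$ by $0$ and
$u+w=\be/k$, since the first of the two new vectors has trace less than
$\ve$. Before this step the mixed characteristic polynomial was
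\begin{equation}\label{last}
\mu[\hat{\bv}](t)+(1-D/k)^{k-1}\big[(D_uD_wh)(t\be)\big].
\end{equation}
If $\la_1,\ldots,\la_d\in[0,1/k]$ are the eigenvalues of $u$ then
$$(D_uD_wh)(t\be)=t^{d-2}\sum_{i\neq j}\la_i(1/k-\la_j).$$
The sum is positive because $d\ge 2$ and the $\la_i$ are neither all $0$ nor
all $1/k$. So the second term in~\eqref{last} is a positive multiple of
$\ell_{k-1,d}''(kt)$, where $\ell_{0,d}(t)=t^d$. To the right of the largest
zero of $\ell_{k-1,d}$ the quotient $\ell_{k-1,d}'/\ell_{k-1,d}$ decreases
from $\infty$ to $0$, and it takes the value $1$ at $\rho_{k,d}$. Hence
$\rho_{k,d}$ exceeds all zeros of $\ell_{k-1,d}$, and
$\ell_{k-1,d}''(\rho_{k,d})>0$. Thus~\eqref{last} does not vanish at
$\rho_{k,d}/k$. This contradiction completes the proof.
\end{proof}

\subsection{Applications to operators of Laguerre-P\'olya type, random
vectors and rook polynomials}

Proposition~\ref{range} may be restated in terms of deformations of the
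operators $(1-\la D)e^{\la D}$ studied in \cite{Bo}. Here $e^{D_u}$ stands
for translation by $u$.

\begin{corollary}\label{pos}
Let $k\in\bN$ and $\te,\eta\in(0,1]$. The inequality
$$\Big[\prod_{i=1}^k(1-D_{u_i})e^{\te D_{u_i}}\Big]
\big(h\,e^{-\eta\tr}\big)(\be)\ge 0$$
holds for all $u_1,\ldots,u_k\in\La$ if and only if
$\sqrt{k\te}+\sqrt{d\eta}\ge\sqrt{\rho_{k,d}}$.
\end{corollary}

\begin{proof}
With $Y=\be+\te\sum_iu_i$ and $v_i=\te\eta u_i$, the left-hand side equals
$$e^{-\eta\tr Y}\Big[\prod_{i=1}^k(1+\eta\tr u_i-D_{u_i})h\Big](Y)
=e^{-\eta\tr Y}\te^{-k}\eta^{-d}\,\Phi_{\bv}(\te,\eta).$$
If the stated condition holds then by~\eqref{rho} and the concavity of the
square root, $(\te,\eta)$ is a limit of points covered by
Proposition~\ref{range}~(i). Hence $\Phi_{\bv}(\te,\eta)\ge 0$. If the
condition fails then by~\eqref{amgm} we can choose $\la$ so that the argument
of $\ell_{k,d}$ in~\eqref{unif} lies just below the simple zero $\rho_{k,d}$.
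Then $\Phi_{\bv}(\te,\eta)<0$ for $\bv=(\la\be,\ldots,\la\be)$.
\end{proof}

In \cite{Bo} the operator is fixed, the polynomial varies, and the Appell
polynomial is a minimum. If the operator varies instead then one obtains a
maximum property.

\begin{corollary}\label{appell}
Let $k\in\bN$ and let $v_0,v_1,v_2,\ldots\in\La$ satisfy
$\sum_{i\ge 0}v_i=\be$ and $\tr v_i\le d/k$ for $i\ge 1$. Set
$T=e^{-D_{v_0}}\prod_{i\ge 1}(1-D_{v_i})$. Then the zeros of
$t\mapsto T[h](t\be)$ are real and do not exceed the largest zero of the
$d$-th Appell polynomial of the function $(1-x/k)^k$.
\end{corollary}

\begin{proof}
Let $w_n=\be-v_1-\cdots-v_n$. For $n\ge k$ the vectors $v_1,\ldots,v_n$
together with $n$ copies of $w_n/n$ form a $(d/k)$-decomposition. Its mixed
characteristic polynomial tends to $T[h](t\be)$ as $n\to\infty$, and so
Theorem~\ref{main1}~(i) applies.
\end{proof}

The next result sharpens \cite[Theorem 1.4]{MSS}, where $\ga_{k,d}$ is
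replaced by $1$.

\begin{corollary}\label{random}
Let $u_1,\ldots,u_m$ be independent random vectors in $\bC^d$ with finite
supports such that $\sum_i\mathbb{E}\,u_iu_i^{*}=I$ and
$\mathbb{E}\|u_i\|^2\le\ve$ for all $i$. Set $k=\lceil d/\ve\rceil$. Then
with positive probability the operator norm of $\sum_iu_iu_i^{*}$ is at most
$(1+\ga_{k,d}\sqrt{\ve})^2$.
\end{corollary}

\begin{proof}
By \cite[Theorems 3.4, 4.1 and 4.5]{MSS}, with positive probability this norm
is at most the largest zero of the mixed characteristic polynomial of the
matrices $\mathbb{E}\,u_iu_i^{*}$. These matrices form an
$\ve$-decomposition.
\end{proof}

For a $d\times d$ matrix $M$ let $\si_r(M)$ be the sum of the permanents of
its $r\times r$ submatrices, with $\si_0(M)=1$. If $h=X_1\cdots X_d$,
$\be=(1,\ldots,1)$ and $M$ is doubly stochastic then the rows of $M$ form a
$1$-decomposition. Its mixed characteristic polynomial is the
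{\em rook polynomial}
$$R_M(t)=\sum_{r=0}^d(-1)^r\si_r(M)t^{d-r}.$$
Let $J$ be the matrix with all entries $1/d$. Theorem~\ref{main1}~(i) gives
the optimal bound of Heilmann-Lieb type \cite{HL} for these polynomials.

\begin{corollary}\label{rook}
If $M\neq J$ is a doubly stochastic $d\times d$ matrix then the largest zero
of $R_M$ is strictly less than the largest zero $\rho_{d,d}/d$ of
$R_J$.\hfill$\square$
\end{corollary}

\section{Theorem~\ref{main2} and an explicit counterexample}\label{s2}

\subsection{Proof of Theorem~\ref{main2}}

We need the classical limit transition from Laguerre to Hermite polynomials.
Let $\xi_k$ be the largest zero of the Hermite polynomial $\mathit{He}_k$,
defined by $\sum_k\mathit{He}_k(y)s^k/k!=e^{sy-s^2/2}$. Note that $\xi_k>0$
for $k\ge 2$.

\begin{lemma}\label{herm}
For fixed $k$ one has $\rho_{k,d}=d+\xi_k\sqrt{d}+o(\sqrt{d})$ as
$d\to\infty$.
\end{lemma}

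\begin{proof}
In the identity $\sum_kt^{k-d}\ell_{k,d}(t)z^k/k!=e^{tz}(1-z)^d$ we put
$t=d+y\sqrt{d}$ and $z=s/\sqrt{d}$. The right-hand side tends to
$e^{sy-s^2/2}$ locally uniformly. Hence $d^{-k/2}t^{k-d}\ell_{k,d}(t)$, which
is a monic polynomial of degree $k$ in $y$, tends to $\mathit{He}_k(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $\ka$ is an integer then the conjecture holds by Theorem~\ref{main1}~(i).
Two cases remain.

\smallskip

{\em Case 1: $1<\ka<2$.} By Lemma~\ref{transfer} it is enough to consider
decompositions $(v,\be-v)$ with $\tr v=\ve$. If $\la_1,\ldots,\la_d$ are the
eigenvalues of $v$ then the mixed characteristic polynomial is
$t^{d-2}(t^2-dt+c)$, where
$$c=\sum_{i\neq j}\la_i(1-\la_j)=\ve(d-\ve)-\ve+\sum_{i=1}^d\la_i^2.$$
The largest zero is maximal when $c$ is minimal, which happens for
$v=(\ve/d)\be$.

\smallskip

{\em Case 2: $\ka=k+r$ with an integer $k\ge 2$ and $0<r<1$.} Let $d\ge k$.
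The mixed characteristic polynomial of the conjectured maximizer is
$\ka^{-d}(\ell_{k,d}-r\ell_{k,d}')(\ka t)$. The polynomial $\ell_{k,d}$ has a
zero of order $d-k$ at the origin. Since $\rho_{k,d}\ge d$, for
$t\ge\rho_{k,d}+kr/(1-r)$ one has
$$r\,\frac{\ell_{k,d}'(t)}{\ell_{k,d}(t)}
\le r\,\frac{d-k}{t}+\frac{rk}{t-\rho_{k,d}}<r+(1-r)=1.$$
By Lemma~\ref{herm} the conjectured maximum is therefore at most
\begin{equation}\label{conjval}
\frac{1}{\ka}\Big(\rho_{k,d}+\frac{kr}{1-r}\Big)
=\frac{d}{\ka}+\frac{\xi_k\sqrt{d}}{\ka}+o(\sqrt{d}).
\end{equation}
Now let $n=\lfloor kd/\ka\rfloor$ and consider the diagonal matrices
\begin{equation}\label{block}
A_1=\cdots=A_k=k^{-1}I_n\oplus 0,\qquad A_{k+1}=0\oplus I_{d-n}.
\end{equation}
Their traces are $n/k\le d/\ka$ and $d-n<rd/\ka+1$, so they form a
$(d/\ka)$-decomposition when $d$ is large. Their mixed characteristic
polynomial is $k^{-n}\ell_{k,n}(kt)\,\ell_{1,d-n}(t)$, which vanishes at
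$$\frac{\rho_{k,n}}{k}
=\frac{d}{\ka}+\frac{\xi_k\sqrt{d}}{\sqrt{k\ka}}+o(\sqrt{d}).$$
Since $\xi_k>0$ and $k<\ka$, this number exceeds~\eqref{conjval} for all
large $d$.
\end{proof}

\subsection{A counterexample with three matrices}

Let $d=40$ and $\ve=18$. The conjectured maximizer is
$(\frac{9}{20}I,\frac{9}{20}I,\frac{1}{10}I)$, with mixed characteristic
polynomial
$$t^{37}\Big(t^3-40t^2+\frac{4563}{10}t-\frac{60021}{50}\Big).$$
The substitution $t=21+y$ turns the cubic factor into
$y^3+23y^2+\frac{993}{10}y+\frac{72}{25}$, so all its zeros are less than
$21$. On the other hand, the matrices~\eqref{block} with $k=2$ and $n=36$
have traces $18$, $18$ and $4$, and their mixed characteristic polynomial is
$t^{37}(t-4)(t-15)(t-21)$.

\section{Further results and related topics}\label{s3}

\subsection{The spectral order}

In view of \cite{Bo,BB2} one might expect that in Theorem~\ref{main1}~(i) the
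zeros of $\mu[\bv]$ are even majorized by those of the extremal polynomial.
Such a statement would contain both Corollary~\ref{rook} and the van der
Waerden inequality. However, it is false.

\begin{proposition}\label{nomaj}
There is a doubly stochastic matrix $M$ such that the zeros of $R_M$ are not
majorized by the zeros of $R_J$.
\end{proposition}

\begin{proof}
The zeros of $R_M$ are positive and $\si_r(M)$ is their $r$-th elementary
symmetric function. The quotient of the $r$-th and the $(r-1)$-st elementary
symmetric functions is concave on the positive orthant \cite{ML}, and hence
Schur-concave. Majorization would therefore imply that
$\si_r(M)/\si_{r-1}(M)\ge\si_r(J)/\si_{r-1}(J)$ for $1\le r\le d$. The
validity of these inequalities for all doubly stochastic matrices is the
Holens-Djokovi\'c conjecture, which was disproved by Wanless \cite{W}.
\end{proof}

Proposition~\ref{nomaj} leaves room for inequalities that give more weight to
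the large zeros.

\begin{problem}\label{pb1}
Let $k,n\in\bN$. Among all $(d/k)$-decompositions $\bv$, is the sum of the
$n$-th powers of the zeros of $\mu[\bv]$ maximized by $k$ copies of $\be/k$?
\end{problem}

\subsection{Nonintegral ratios}

When $d/\ve>2$ is not an integer, our results do not determine the maximum of
$\lmax[\bv]$. It is bounded above by Theorem~\ref{main1}~(ii) and, for
matrices, below by block constructions such as~\eqref{block}. For $d=40$ and
$\ve=18$ these bounds place it between $21$ and $21.6$.

\begin{problem}\label{pb2}
Describe the maximizers when $d/\ve>2$ is not an integer. For the
determinant, can one always find a maximizer that consists of commuting
matrices?
\end{problem}

\end{document}
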